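\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\eps}{\epsilon}

\title{Reversible difference sets in arbitrary finite groups have $\gcd(v,n)>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(v,k,\lambda)$-difference set is {\it reversible} if it is closed under inversion. In an abelian group, the order $n=k-\lambda$ of a nontrivial reversible difference set is never coprime to $v$. We prove that this holds in every finite group. For nonabelian groups it was known only under restrictions on the parameters or on the group. As an application, no finite group contains a reversible difference set with the parameters of a projective geometry or of a Hadamard $2$-design, and the corresponding strongly regular graphs are never Cayley graphs. The proof uses the classification of finite simple groups.
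\end{abstract}

\section{Introduction}

Let $G$ be a finite group of order $v$, not necessarily abelian. A $k$-subset $D$ of $G$ is a $(v,k,\lambda)$-{\it difference set} if every non-identity element has exactly $\lambda$ representations $xy^{-1}$ with $x,y\in D$. Its {\it order} is $n=k-\lambda$, and it is {\it nontrivial} if $n\ge2$. It is {\it reversible} if $D=\{x^{-1}:x\in D\}$. Thus reversible difference sets are the inverse-closed partial difference sets (PDSs) with $\lambda=\mu$.

The complement of a reversible difference set is reversible and has the same order, so we may assume that $1\in D$. The Cayley graph with connection set $D\setminus\{1\}$ is then strongly regular with parameters $(v,k-1,\lambda-2,\lambda)$, and its complement has $\lambda=\mu$.

If $G$ is abelian and $D$ is nontrivial and reversible, then $v$ and $4n$ have the same prime divisors; see \cite{McFMa} and \cite[Theorem 6.1]{Ma}. So $v$ is even, every odd prime divisor of $v$ divides $n$, and $\gcd(v,n)>1$. The first two conclusions fail in nonabelian groups, as we recall in Section 5. The question whether the third one survives goes back, for the parameters of $PG(3,s)$, to Ghinelli \cite{Gh}, who met it when studying point-regular groups of generalized quadrangles of order $s$. Her conjecture that these groups do not exist for even $s$ was proved by Feng \cite{Feng} and Ott \cite{Ott}, and Swartz \cite{Sw} obtained restrictions for odd $s$. Swartz and Tauscheck \cite{ST} and Nelson and Swartz \cite{NS} gave necessary conditions for PDSs in nonabelian groups, which exclude many individual parameter sets and groups. As far as we know, the general question has remained open. We answer it in this article.

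Our plan has parallels with Wang's work on abelian PDSs \cite{Wang}. She splits $|G|$ into two coprime factors and uses a theorem of Ma to compute the intersection of $D$ with a Hall subgroup. She then confronts the counts over its cosets with congruences and with the non-negativity of their variance. A nonabelian group need not have such a subgroup. We use instead the set $Y$ of non-identity elements whose orders divide one of the two factors. We compute $|D\cap g^G|$ exactly for every element $g$ that is not an involution, and the remaining counts satisfy a congruence and must be non-negative. It follows that $Y$ is either very small or very close to half of $G$, and this is too rigid for any group. The class function that we use, and its study modulo primes dividing $v$, are due to Ott \cite{Ott} and Nelson and Swartz \cite{NS}.

We write $C(g)$ for the centralizer of $g$ in $G$. For a set of primes $\pi$, we write $\pi'$ for its complement and $|H|_\pi$ for the $\pi$-part of $|H|$.

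\section{Main result and the counting argument}

We first quote the standard facts that we need; see \cite{Is1,Is2}.

\begin{proposition}\label{tools}
\begin{itemize}
\item[{\rm(i)}] {\rm(Frobenius)} The number of $\pi$-elements of a finite group $H$ is a multiple of $|H|_\pi$.
\item[{\rm(ii)}] Let a Frobenius group with kernel $F$ and complement $\langle x\rangle$ act on a vector space $V$ of characteristic prime to $|F|$, with $C_V(F)=0$. Then $V$ is a free $\langle x\rangle$-module.
\item[{\rm(iii)}] If $N$ is a normal subgroup of $H$ and the order of $x\in H$ is prime to $|N|$, then $C_{H/N}(xN)=C_H(x)N/N$. If a noncyclic abelian group $R$ acts on a group $N$ of coprime order, then the subgroups $C_N(x)$, $1\ne x\in R$, generate $N$.
\end{itemize}
\end{proposition}

We also use the Feit--Thompson theorem, the Schur--Zassenhaus theorem, and the fact that the character of a projective $\mathbb Z_pH$-lattice vanishes on elements of order divisible by $p$. Here $\mathbb Z_p$ denotes the $p$-adic integers.

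\begin{theorem}\label{Main}
Let $D$ be a nontrivial reversible $(v,k,\lambda)$-difference set of order $n$ in a finite group. Then $\gcd(v,n)>1$.
\end{theorem}

From here to the end of Section 4, $D\subseteq G$ is a counterexample with $1\in D$. In the group ring we have $D^2=n+\lambda G$. Note that $\lambda\ge2$, since each $g\in D\setminus\{1\}$ is represented by both $(g,1)$ and $(1,g^{-1})$.

\begin{lemma}\label{par}
There are a sign $\eps=\pm1$ and positive integers $u,c,m,h,\alpha,\beta,a,b$ such that $n=u^2$, $v=mh$, $\gcd(m,h)=1$, $h$ is odd, and
\begin{gather}
c=\alpha\beta+1,\quad u=a\alpha+\eps=b\beta-\eps,\quad m=u\beta+a,\quad h=u\alpha+b,\quad \lambda=ab,\label{p1}\\
k+\eps u=bm,\quad k-\eps u=ah,\quad \alpha m+2\eps=\beta h,\quad h+\eps\alpha=bc.\label{p2}
\end{gather}
If $v$ is odd, either sign can be used, and changing it interchanges $m$ and $h$. If $v$ is even, then $u$ and $\alpha+b$ are odd, $a$ and $\beta$ are even, and
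\begin{equation}\label{ineq}
\begin{gathered}
m<(u+1)^2,\qquad 2h<(u+1)^2,\qquad m\ge 2u+2,\qquad 8h<m^2,\\
2m<h(h-1),\qquad \alpha(2\alpha-1)<h,\qquad \beta\le h-2.
\end{gathered}
\end{equation}
\end{lemma}

{\bf Proof:} Multiplication by $D$ on $\mathbb RG$ has trace $v$, the simple eigenvalue $k\neq v$, and otherwise eigenvalues $\pm\sqrt n$. So $u=\sqrt n$ is an integer dividing $v-k$, and $\gcd(u,k)=1$. From $k(v-k)=n(v-1)$ we get $v-k=nc$ and $v-1=kc$ for an integer $c$. Hence
$$k=\lambda c+1,\qquad u^2-1=\lambda(c-1),\qquad (c-1)v=(uc-1)(uc+1).$$
If $v$ is even, then $u$ and $c$ are odd, and we choose $\eps\equiv uc\pmod 4$. In all cases $v=mh$ with coprime factors $m\mid uc-\eps$ and $h\mid uc+\eps$, where $h$ is odd. Put $\alpha=(uc-\eps)/m$ and $\beta=(uc+\eps)/h$. Then $\alpha\beta=c-1$, so $a=(u-\eps)/\alpha$ and $b=(u+\eps)/\beta$ are integers. Now (\ref{p1}) and (\ref{p2}) follow by substitution.

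Let $v$ be even. The parities follow from $\beta h=uc+\eps$ and (\ref{p1}). Thus $2\alpha,a\le u-\eps$ and $2b,\beta\le u+\eps$, which gives the first four inequalities and the sixth. If $\alpha\ge2$, then $h\ge2u+1$, and the other two follow. If $\alpha=1$, then $b\ge2$, so $h\ge u+2$, $\beta\le(u+\eps)/2$ and $2m\le u(u+\eps)+2(u-\eps)<(u+1)(u+2)$. \qed

\medskip

Let $\pi$ be the set of prime divisors of $h$, and let $Y$ be the set of non-identity $\pi$-elements of $G$. For $g\in G$ define
$$\Phi(g)=|C(g)|\,|D\cap g^G|,\qquad T(g)=\frac{\Phi(g)-bm}{u}.$$
By (\ref{p2}), $\Phi(g)=ah+u(T(g)+2\eps)$, $T(1)=\alpha m$ and $\sum_gT(g)=-\eps v$.

\begin{lemma}\label{values}
The values of $T$ are integers. If the order of $g$ is divisible by $4$ or by an odd prime outside $\pi$, then $T(g)=0$. If it is divisible by a prime in $\pi$, then $T(g)=-2\eps$. Moreover,
\begin{equation}\label{star}
|C(x)|_{\pi'}\le 2\quad\mbox{for all }x\in Y.
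\end{equation}
\end{lemma}

{\bf Proof:} The elements $J_1=u^{-1}(D-\frac bhG)$ and $J_2=u^{-1}(D-\frac amG)$ of $\mathbb QG$ have square $1$. The linear map $x\mapsto g^{-1}xJ_i$ on $\mathbb QG$ has finite order. Its trace is $T(g)$ for $i=1$ and $T(g)+2\eps$ for $i=2$. In particular $T(g)\in\mathbb Z$.

We have $J_1\in\mathbb Z_pG$ if $p\mid m$, and $J_2\in\mathbb Z_pG$ if $p\mid h$. So it suffices to show the following: if $J\in\mathbb Z_pG$, $J^2=1$, and $p$ divides the order of $g^2$, then $\sigma:x\mapsto g^{-1}xJ$ has trace $0$ on $M=\mathbb Z_pG$.

Since $\sigma^2$ is left multiplication by $g^{-2}$, the module $M$ is free over the subgroup of order $p$ of $\langle\sigma\rangle$. Let $\tau$ generate the Sylow $p$-subgroup of $\langle\sigma\rangle$, of order $p^j$. On $M/pM$, all Jordan blocks of $(\tau-1)^{p^{j-1}}=\tau^{p^{j-1}}-1$ have size $p$, so all Jordan blocks of $\tau$ have size $p^j$. Hence $M$ is projective over $\mathbb Z_p\langle\sigma\rangle$, and the trace is $0$.

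Finally, for $x\in Y$ the number $|C(x)|$ divides $\Phi(x)=ah$. Its $\pi'$-part therefore divides $\gcd(a,m)=\gcd(a,u\beta)$, which divides $2$. \qed

\medskip

{\bf Note:} The vanishing of the trace is a case of a known property of partial augmentations of torsion units; see Hertweck \cite{He}.

\medskip

For $H\le G$ put $\nu(H)=|H\cap Y|$. Put $\omega=|Y|/v$, and for an involution $z$ put
$$E(z)=\frac{T(z)-2\eps\,\nu(C(z))}{|C(z)|}.$$
Below, $\sum E$ denotes the sum over representatives of the classes of involutions.

\begin{theorem}\label{count}
For every involution $z$, the number $E(z)$ is an integer and
\begin{equation}\label{pos}
-E(z)|C(z)|-2\eps\,\nu(C(z))\le \frac{bm}{u}=u+\eps+\frac{\lambda}{u}.
\end{equation}
Furthermore, one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $\eps=1$, $\sum E=-1$ and $2|Y|=\alpha m$;
\item[{\rm(ii)}] $\sum E=0$ and $2\omega-1=\eps\alpha/h$, so that $|2\omega-1|<1/u$.
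\end{itemize}
\end{theorem}

{\bf Proof:} Let $C=C(z)$. Since $|C|$ divides $\Phi(z)$, we have $T(z)\equiv0\pmod{|C|_{\pi'}}$ and $T(z)\equiv-2\eps\pmod{|C|_\pi}$. By Proposition \ref{tools}(i), $\nu(C)\equiv-1\pmod{|C|_\pi}$. By (\ref{star}), the Sylow subgroups of $C$ for primes in $\pi'$ act on $C\cap Y$ with stabilizers of order at most $2$, so $|C|_{\pi'}$ divides $2\nu(C)$. Hence $E(z)\in\mathbb Z$. Inequality (\ref{pos}) says that $\Phi(z)\ge0$.

By Lemma \ref{values}, $T$ vanishes outside $1$, $Y$, the involutions $z$, and the elements $zx$ with $x\in Y\cap C(z)$. Summing $T$ over $G$ gives $\alpha m-2\eps|Y|+v\sum E=-\eps v$, that is,
$$2|Y|=jv+\eps\alpha m,\qquad j=1+\eps\sum E.$$
As $0<|Y|<v$ and $\alpha m<v$, we have $j\in\{0,1,2\}$. The values $j=0$ and $j=1$ give (i) and (ii).

Suppose that $j=2$. Then $\eps=-1$ and $\sum E=-1$, so some involution $z$ has $E(z)\le-1$. By (\ref{pos}), $|C(z)|\le bm/u<2u$. But the class of $z$ lies outside $Y$, so $v/|C(z)|\le v-|Y|=\alpha m/2$. This gives $|C(z)|\ge2h/\alpha>2u$, a contradiction. \qed

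\section{Application to normal subgroups}

In this section we reduce Theorem \ref{Main} to groups with exactly one nonabelian composition factor.

\begin{proposition}\label{nopi}
The order $v$ is even, and $G$ has no nontrivial normal $\pi$-subgroup.
\end{proposition}

{\bf Proof:} If $u=2$, then $\lambda\ge2$ forces $(\lambda,c)=(3,2)$. So $G$ is cyclic of order $15$, against (\ref{star}). Hence $u\ge3$.

If $v$ is odd, then $G$ is solvable, and we can choose $\eps$ so that $G$ has a nontrivial normal $\pi$-subgroup. It is therefore enough to derive a contradiction from a minimal normal subgroup $K$ that is a $\pi$-group. Such a $K$ is elementary abelian.

Let $\gamma=\gcd(2,v)$. By (\ref{star}), $m$ divides $\gamma(|K|-1)$. The integer $\ell=\beta h/|K|$ is a multiple of $\gamma$ and satisfies $\ell|K|=\alpha m+2\eps$. So $\ell\equiv2\eps\pmod m$. If $v$ is even, then $|K|\ge m/2+1$ and $\ell\le2\alpha\le u+1<m-2$. If $v$ is odd, then $|K|\ge 2m+1$. In that case $\ell<\alpha/2\le u-1\le m-2$ for $\eps=-1$, and $\ell\le\alpha<m$ for $\eps=1$. In all cases it follows that $\eps=1$ and $\ell=2$.

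Thus $|K|=h$, $\beta=2$ and $2|Y|=2h-2=\alpha m$. By Theorem \ref{count}, some involution $z$ has $E(z)\le-1$, and in particular $v$ is even. Write $G=K\rtimes H$ with $z\in H$, and put
$$w=|C_K(z)|,\qquad d=|C_H(z)|,\qquad i=m/d.$$
Here $b=(u+1)/2$ and $m=2u+a<3u$, so (\ref{pos}) gives
\begin{equation}\label{wd}
w(d-2)<m/2.
\end{equation}
By (\ref{star}), the stabilizer in $H$ of a non-identity element of $K$ has order at most $2$. In particular $Z=C_H(K)$ has order at most $2$ and is central in $H$.

\begin{itemize}
\item[Case 1:] $w=h$. Then $z\in Z$ and $d=m$, which contradicts (\ref{wd}).

\item[Case 2:] $w=1$. Then $z$ inverts $K$, so it is central modulo $Z$. By (\ref{wd}) it is not central, so $|Z|=2$ and $i=2$. Now $H/Z$ acts semiregularly on $K\setminus\{1\}$, so $zZ$ is its only involution. Every $2$-element of $H\setminus Z$ therefore has a power in $zZ$ and centralizes $z$. This contradicts $i=2$.

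\item[Case 3:] $1<w<h$. Then $i\ge2$ by the minimality of $K$. The fixed subgroups of the $i$ conjugates of $z$ in $H$ meet pairwise trivially, so $w^2\le h$. Note that $w\ge3$. By (\ref{wd}), $d\ge4$ implies $i>w$, and $d\ge6$ implies $i>w+1$.

Suppose that $w^2<h$. Then any two conjugates of $z$ invert a common non-identity element of $K$. Their product has order at most $2$, so they commute. They generate an elementary abelian $2$-group, in which a subgroup of index at most $2$ fixes a non-identity element of $K$. This group thus has order $4$. So $d\ge4$ and $i\le3\le w$, a contradiction.

Suppose that $w^2=h$. Then $i\le w+1$. By (\ref{ineq}) we have $w<u$, so $d=m/i>2$. Hence $i=w+1$ and $d=4$. Now $\alpha=(2h-2)/m=(w-1)/2$ and $c=w$. So $c$ does not divide $h+\alpha$, contrary to (\ref{p2}). \qed
\end{itemize}

From now on (\ref{ineq}) is available. Let $O$ be the largest normal $\pi'$-subgroup of $G$, and put $\overline G=G/O$. By Proposition \ref{tools}(iii) and (\ref{star}),
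\begin{equation}\label{star2}
|C_O(x)|\cdot|C_{\overline G}(\overline x)|_{\pi'}\le2\quad\mbox{for all }x\in Y.
\end{equation}
In particular, commuting elements of $Y$ have the same centralizer in $O$.

\begin{proposition}\label{chief}
For every chief factor $V$ of $G$ inside $O$, some $x\in Y$ has $|C_V(x)|=2$. Moreover, $O$ is a $2$-group.
\end{proposition}

{\bf Proof:} Suppose that $V$ is nonabelian, and let $x\in Y$ have prime order. Then $x$ either moves a simple factor of $V$, or acts on it trivially or as a field automorphism \cite[Section 7.1]{GLS}. In each case $|C_V(x)|>2$. So $V$ is elementary abelian, and the second claim follows from the first.

Suppose that $C_V(x)=1$ for all $x\in Y$. Then $|V|\equiv1\pmod h$, so $\ell=\alpha m/|V|$ satisfies $\ell\equiv-2\eps\pmod h$. Also $\ell\le(\beta h-2\eps)/(h+1)\le\beta\le h-2$, with $\ell<\beta$ if $\eps=1$. Hence $\eps=-1$ and $\ell=2$, and Theorem \ref{count}(ii) holds.

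If $m=|V|$, then $G$ is a Frobenius group and $|Y|=v-m>v/2$, which is impossible. So $m=2|V|$ and $\alpha=1$. As $u=b\beta+1$, inequality (\ref{pos}) yields
\begin{equation}\label{pos2}
-E(z)|C(z)|+2\nu(C(z))\le\frac{bm}{u}<\min\Big(2u,\frac{2|V|}{\beta}\Big).
\end{equation}
Thus $E(z)\ge0$ whenever $|C(z)|\ge|V|$. Also $E(z)\ge1$ whenever $z$ centralizes a subgroup of order $h$. Since $\sum E=0$, it cannot happen that one involution is of the second kind while all involutions are of one of these two kinds. Write $V=N_1/N_0$, where $|N_0|\le2$.

\begin{itemize}
\item[Case 1:] $|N_0|=2$. Then $N_1$ is a normal Hall subgroup with $N_1'\le N_0$, so every involution has $|C(z)|\ge|V|$. The involution in $N_0$ is central, and so it centralizes a complement of $N_1$. This is impossible.

\item[Case 2:] $N_0=1$. Then $|G/V|=2h$, and the Frattini argument gives $G=V\rtimes(K\rtimes\langle z\rangle)$ with $|K|=h$ and $z$ an involution.

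Suppose that $z$ centralizes $K$. If $|V|$ is odd, all involutions are conjugate to $z$. If $|V|$ is even, then $C_V(z)$ is a nontrivial normal subgroup of $G$, so $V\langle z\rangle$ is an abelian Sylow $2$-subgroup. Both situations are impossible.

So $z$ inverts a non-identity element of $K$. By Proposition \ref{tools}(ii), $V$ is free over $\langle z\rangle$. Hence $|V|=w^2$ with $w=|C_V(z)|$, and all involutions outside $V$ are conjugate to $z$. Those inside $V$ have $E\ge0$, so $E(z)\le0$.

Put $f=|C_K(z)|$. Then $\nu(C(z))=(f-1)w$, and (\ref{pos2}) gives $\beta(f-1)<w$. The $h/f$ conjugates of $z$ under $K$ have fixed subgroups in $V$ that meet pairwise trivially, so $h/f\le w+1$. Now $2w^2-2=\beta h$ gives $w\le1+\beta f/2$. As $f$ is odd and $\beta\ge2$, these bounds on $w$ force $f=1$. Then $h\le w+1\le\beta/2+2$, contrary to $\beta\le h-2$. \qed
\end{itemize}

\begin{proposition}\label{almost}
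The group $\overline G$ is almost simple. If $|O|>2$, then:
\begin{itemize}
\item[{\rm(i)}] for $r\in\pi$, a Sylow $r$-subgroup $R$ is cyclic, and $|O|\equiv|C_O(x)|\pmod{|R|}$ for $1\ne x\in R$;
\item[{\rm(ii)}] both values $1$ and $2$ occur as $|C_O(x)|$ with $x\in Y$;
\item[{\rm(iii)}] $|C_O(x)|$ is the same for all $x\in Y$ whose image in $\overline G$ is real, that is, conjugate to its inverse.
\end{itemize}
\end{proposition}

{\bf Proof:} Let $|O|>2$. If $R$ contained a noncyclic abelian subgroup, that subgroup would centralize $O$ by Proposition \ref{tools}(iii). So $R$ is cyclic, and it acts semiregularly on $O\setminus C_O(x)$. This proves (i). If $\overline x$ is real, then $[V,x]$ has even dimension for each chief factor $V$ inside $O$. So $\log_2|C_O(x)|\equiv\log_2|O|\pmod 2$, which proves (iii).

Now let $O$ be arbitrary, and suppose that the Fitting subgroup $F$ of $\overline G$ is nontrivial. It is a $\pi$-group. If $|O|\le2$, it lifts to a normal $\pi$-subgroup of $G$, against Proposition \ref{nopi}. So $|O|>2$ and $F$ is cyclic. By (\ref{star2}), $\overline G$ has no components, so $F$ is self-centralizing.

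Some chief factor $V$ inside $O$ has $|V|>2$, since otherwise $Y$ would centralize $O$. On every such factor $F$ acts without fixed points, because all subgroups of $F$ are normal in $\overline G$. Choose $x\in Y$ of prime order $r$ with $|C_V(x)|=2$. Then $\overline x$ centralizes no non-identity element of $F$, so $F\langle\overline x\rangle$ is a Frobenius group. By Proposition \ref{tools}(ii), $x$ has fixed points on every chief factor inside $O$. Hence $O=V$ and $\dim V=r$.

By Clifford's theorem $F$ is irreducible on $V$. So $\overline G$ embeds in $\Gamma L_1(2^r)$, and $\overline G=F\langle\overline x\rangle$. Thus $m=2^r$ and $h=r|F|$, where $|F|$ divides $2^r-1$ and $|F|\ge2r+1$. By (\ref{p2}), $\alpha\equiv-2\eps\pmod{|F|}$. Since $\alpha(2\alpha-1)<h<|F|^2/2$, we get $\alpha=2$ and $\eps=-1$. Then (\ref{p2}) gives $4\equiv2\pmod r$, a contradiction.

So the socle of $\overline G$ is a product of nonabelian simple groups whose orders involve primes in $\pi$. By (\ref{star2}) there is only one factor.

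For (ii), the value $2$ occurs by Proposition \ref{chief}. If the value $1$ does not occur, then $|O|\equiv2\pmod h$. So $\ell=\alpha m/|O|$ satisfies $\ell\equiv-\eps\pmod h$ and $\ell<\beta\le h-2$. Hence $\ell=1$ and $|\overline G|$ is odd, which is false. \qed

\section{Application to almost simple groups}

Let $S$ be the socle of $\overline G$. We take the subgroups and automorphisms of simple groups from \cite{GLS}, and the centralizer orders of individual groups from \cite{ATLAS}. We regard $A_5$, $A_6$, $L_3(2)$ and ${}^2G_2(3)'$ as groups $L_2(q)$, with $A_5=L_2(4)$. We also use $L_4(2)=A_8$, $U_4(2)=PSp_4(3)$ and $G_2(2)'=U_3(3)$, and we treat ${}^2F_4(2)'$ as sporadic. By (\ref{ineq}),
\begin{equation}\label{size}
h^3>2v\ge2|S|\qquad\mbox{and}\qquad(u+1)^4>2v\ge2|S|.
\end{equation}

\begin{lemma}\label{list}
Either $|S|_\pi^3<2|S|$, or $S$ is one of
\begin{gather*}
L_2(q),\quad Sz(q),\quad {}^2G_2(q),\\
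A_7,\ L_3(3),\ L_3(4),\ L_3(7),\ U_3(5),\ M_{11},\ M_{22},\ M_{23},\ J_1,\ J_4.
\end{gather*}
If $S\ne L_3(4)$, no prime in $\pi$ divides the order of an outer diagonal automorphism, and $3\notin\pi$ for the types $D_4$ and ${}^3D_4$.
\end{lemma}

{\bf Proof:} For $S=A_d$ with $d\ge7$ we have $3\notin\pi$, so every $r\in\pi$ dividing $|S|$ satisfies $r\ge d-2$. Hence $|S|_\pi\le7$ for $d=8,9$, and $|S|_\pi<d^2$ for $d\ge10$. This suffices.

For the sporadic groups not in the list, (\ref{star2}) shows that $|S|_\pi$ divides the following numbers. Each has cube less than $2|S|$.
\begin{center}\small
\begin{tabular}{ll|ll|ll}
$M_{12}$&$55$&$M_{24},Co_2,Co_3$&$253$&$J_2$&$7$\\
$J_3$&$323$&$HS,McL$&$77$&$He$&$17$\\
$Ru$&$29$&$Suz,Fi_{22}$&$143$&$O'N$&$6479$\\
$Co_1$&$23$&$Fi_{23}$&$391$&$Fi_{24}'$&$17\cdot23\cdot29$\\
$HN$&$209$&$Ly$&$31\cdot37\cdot67$&$Th$&$589$\\
${}^2F_4(2)'$&$325$&$B$&$19\cdot23\cdot31\cdot47$&$M$&$41\cdot47\cdot59\cdot71$
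\end{tabular}
\end{center}

Next let $S=L_3^\eta(q)\ne L_3(4)$, where $q\ge3$ and $\eta=\pm1$ distinguishes linear and unitary groups. Put $d=\gcd(3,q-\eta)$ and $t=(q-\eta)/d>1$. There is a cyclic subgroup of order $t$ that centralizes $SL_2(q)$, so $t$ is a $\pi'$-number. This subgroup lies in abelian subgroups of orders $dt^2$ and $(q^2-1)/d$, and both have $\pi'$-part greater than $2$. So no prime divisor of $q^2-1$ lies in $\pi$. The characteristic can lie in $\pi$ only if $t=2$, that is, for $L_3(3)$, $L_3(7)$ and $U_3(5)$. In all other cases $|S|_\pi$ divides $q^2+\eta q+1$, whose cube is less than $2|S|$.

Each remaining group of Lie type contains commuting subgroups $A$ and $L$. Here $A$ is a long root $SL_2(q)$ and $L$ is as shown below, both up to central factors, except that $A=Sz(q)$ in the last row. We write $\phi_i$ for the $i$th cyclotomic polynomial evaluated at $q$.
\begin{center}\small
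\begin{tabular}{l|l|l}
$S$&$L$&$N$\\\hline
$L_d^\eta(q)$, $d\ge4$&$SL^\eta_{d-2}(q)$&$(q^d-\eta^d)(q^{d-1}-\eta^{d-1})/((q^2-1)(q-\eta))$\\
$PSp_{2d}(q)$, $d\ge2$&$Sp_{2d-2}(q)$&$(q^{2d}-1)/(q^2-1)$\\
$\Omega_{2d+1}(q)$, $d\ge3$, $q$ odd&$SL_2(q)\,\Omega_{2d-3}(q)$&$(q^{2d}-1)(q^{2d-2}-1)/(q^2-1)^2$\\
$P\Omega^\eta_{2d}(q)$, $d\ge4$&$SL_2(q)\,\Omega^\eta_{2d-4}(q)$&$(q^d-\eta)(q^{2d-2}-1)(q^{d-2}+\eta)/(q^2-1)^2$\\
$G_2(q)$&$SL_2(q)$&$\phi_3\phi_6$\\
${}^3D_4(q)$&$SL_2(q^3)$&$\phi_{12}$\\
$F_4(q)$&$Sp_6(q)$&$\phi_8\phi_{12}$\\
$E_6^\eta(q)$&$SL_6^\eta(q)$&$\phi_8\phi_{12}(q^6+\eta q^3+1)$\\
$E_7(q)$&$\Omega_{12}^+(q)$&$\phi_7\phi_9\phi_{12}\phi_{14}\phi_{18}$\\
$E_8(q)$&$E_7(q)$&$\phi_{15}\phi_{20}\phi_{24}\phi_{30}$\\
${}^2F_4(q)$, $q\ge8$&$Sz(q)$&$(q+1)(q^3+1)\phi_{12}$
\end{tabular}
\end{center}
As $4$ divides $|L|$, the group $A$ is a $\pi'$-group. As $|A|>2$, so is $L$. The order formulas now show that $|S|_\pi$ divides $N$ and that $N^3<2|S|$. The last assertion holds because the primes concerned divide $q(q^2-1)$. \qed

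\begin{lemma}\label{outer}
The number $h$ divides $|S|$, and $|\overline G:S|$ is a $\pi'$-number.
\end{lemma}

{\bf Proof:} Suppose that $r\in\pi$ divides $|\overline G:S|$. Then $S$ is of Lie type. If $S=L_3(4)$, then $\overline G$ contains $PGL_3(4)$, in which an element of order $3$ centralizes $SL_2(4)$. This contradicts (\ref{star2}). Otherwise Lemma \ref{list} shows that $\overline G$ contains a field automorphism $\varphi$ of order $r$. It centralizes the group of the same type over a subfield, whose order is divisible by $4$ unless that group is $L_2(2)$.

So $\overline G=P\Gamma L_2(q)$ with $q=2^r$. Now $3\in\pi$, and hence all prime divisors of $q+1$ lie in $\pi$. By (\ref{star2}), a lift of $\varphi$ to $Y$ has no fixed points on $O$, so $|O|\ne2$. The same then holds for an element of order $3$ in $C_S(\varphi)$. As all elements of $S$ are real, Proposition \ref{almost} excludes $|O|>2$. So $O=1$.

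Now $m=q$ or $m=q(q-1)$, and the first violates $8h<m^2$. Hence $h=r(q+1)$ and $m\equiv2\pmod h$. By (\ref{p2}), $\alpha=1$, $\eps=-1$ and $c=1+(q-2)/r$. Since $c$ divides $h-1=r^2c-(r^2-3r+1)$, it divides $r^2-3r+1$. For $r=3,5,7$ this reads $3\mid1$, $7\mid11$ and $19\mid29$, and for $r\ge11$ we have $c>r^2$. \qed

\medskip

By (\ref{size}), $S$ is one of the groups listed in Lemma \ref{list}. In these groups, the primes that can lie in $\pi$ fall into {\it blocks}, and $\pi$ is a union of blocks. A block is either the characteristic, or the set of prime divisors of an abelian Hall subgroup that meets its other conjugates trivially. Let $h_i$ be the part of $|S|$ belonging to the $i$th block. Let $\omega_i$ be the proportion of non-identity elements of $S$ whose order divides $h_i$. For such an element $x$, the number $|C_S(x)|_\pi$ divides $h_i$. The data are as follows.
\begin{center}\small
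\begin{tabular}{l|l}
$S$& blocks $(h_i,\omega_i)$\\\hline
$L_2(q)$, $q$ even&$(q\pm1,\ \frac12(1-1/h_i))$\\
$L_2(q)$, $q$ odd&$(q,\ \frac2q)$; $(h_1,\ \frac12(1-1/h_1))$, where $h_1=\frac{q\pm1}2$ is odd;\\
&$(h_2,\ \frac14(1-1/h_2))$, where $h_2=\frac{q\mp1}4$, if this is odd and $q\ge11$\\
$Sz(q)$&$(q-1,\ \frac12(1-1/h_i))$; $(q\pm\sqrt{2q}+1,\ \frac14(1-1/h_i))$\\
${}^2G_2(q)$&$(q^3,\ \frac{q^6-1}{|S|})$; $(\frac{q-1}2,\ \frac14(1-1/h_i))$; $(q\pm\sqrt{3q}+1,\ \frac16(1-1/h_i))$\\
$A_7$&$(5,\frac15)$, $(7,\frac27)$\\
$L_3(3)$&$(27,\frac7{54})$, $(13,\frac4{13})$\\
$L_3(4)$&$(9,\frac19)$, $(5,\frac25)$, $(7,\frac27)$\\
$L_3(7)$&$(343,\frac{43}{686})$, $(19,\frac6{19})$\\
$U_3(5)$&$(125,\frac{31}{250})$, $(7,\frac27)$\\
$M_{11}$&$(9,\frac1{18})$, $(5,\frac15)$, $(11,\frac2{11})$\\
$M_{22}$&$(5,\frac15)$, $(7,\frac27)$, $(11,\frac2{11})$\\
$M_{23}$&$(7,\frac17)$, $(11,\frac2{11})$, $(23,\frac2{23})$\\
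$J_1$&$(15,\frac7{30})$, $(7,\frac17)$, $(11,\frac1{11})$, $(19,\frac3{19})$\\
$J_4$&$(23,\frac1{23})$, $(29,\frac1{29})$, $(31,\frac3{31})$, $(37,\frac3{37})$, $(43,\frac3{43})$
\end{tabular}
\end{center}
Exactly $|O:C_O(x)|$ elements of $Y$ lie above $\overline x$. So, with $x_i\in Y$ taken from the $i$th block,
\begin{equation}\label{omega}
\omega=\frac1{|\overline G:S|}\sum_{\mbox{\scriptsize blocks in }\pi}\frac{\omega_i}{|C_O(x_i)|}.
\end{equation}
If $|O|\le2$, this reads $\omega=\omega_0/e$, where $\omega_0$ is the sum of the $\omega_i$ and $e=v/|S|$.

\medskip

{\bf Proof of Theorem \ref{Main}:} Suppose first that Theorem \ref{count}(i) holds. For $x\in Y$ we have $|C(x)|\ge v/|Y|=2h/\alpha>2u$, so $|C(x)|_\pi\ge u+1$. Hence $h_i^2>2h$ for each block in $\pi$, and there is only one block. Then $S$ has at least $h^2-1$ non-identity $\pi$-elements. For the characteristic this is Steinberg's count of unipotent elements \cite{St}. For the other blocks it holds because the Hall subgroup has at least $h+1$ conjugates. But $|Y|+1=\beta h/2<h^2$, a contradiction.

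So Theorem \ref{count}(ii) holds, and
\begin{equation}\label{window}
|\omega-\tfrac12|<\tfrac1{2u}\le\tfrac16.
\end{equation}
We bound the odd number $u$ from below by (\ref{size}). Once $\omega$ and $h$ are known, they determine $\eps$ and $\alpha$. We can then test whether $c=\alpha\beta+1$ divides $h+\eps\alpha$, as (\ref{p2}) requires.

\begin{itemize}
\item[Case 1:] $S$ is $L_3(3)$, $L_3(7)$, $U_3(5)$, $M_{11}$, $M_{23}$ or $J_4$. Here $u\ge11$, while the $\omega_i$ add up to less than $0.44$. This contradicts (\ref{window}).

\item[Case 2:] $S$ is $A_7$, $L_3(4)$, $M_{22}$ or $J_1$. By (\ref{size}), $h=35$ for $A_7$, $h\in\{35,45,63,315\}$ for $L_3(4)$, and $h=385$ for $M_{22}$.

Suppose that $|O|>2$. All elements of $J_1$ are real, so Proposition \ref{almost} excludes this group. For $A_7$ and $L_3(4)$, part (i) of that proposition gives $h=35$ and $|O|\ge16$. For $M_{22}$ it gives $|O|\ge2^{10}$. Each of these violates $2m<h(h-1)$.

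So $|O|\le2$. As $u\ge9$ and $\omega_0<0.8$, we get $G=S$ and $\frac49<\omega<\frac59$. For $A_7$ we have $\omega=\frac{17}{35}$, so $(\eps,\alpha,\beta)=(-1,1,2)$, and $3\nmid34$. For $L_3(4)$ only $\omega=\frac{23}{45}$ is possible, so $(\eps,\alpha,\beta)=(1,1,10)$, and $11\nmid46$. For $M_{22}$ the value $\omega=\frac{257}{385}$ is too large. For $J_1$ we have $u\ge25$, which leaves only $h=15\cdot11\cdot19$ and $m=56$, against $8h<m^2$.

\item[Case 3:] $S=Sz(q)$, $q\ge8$. All elements of odd order are real, so $|O|\le2$. Also $u\ge15$, and there are at least two blocks in $\pi$ by (\ref{size}). If there are exactly two and one of them is $q-1$, then $\frac{22}{35}\le\omega_0<\frac34$, which contradicts (\ref{window}) for every $e$. If $h=q^2+1$, then $e=1$ and $\alpha=q+1$. If all three blocks occur, then $\omega_0=1-q^2/h$, so $e=2$ and $\alpha=q^2$. Both violate $\alpha(2\alpha-1)<h$.

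\item[Case 4:] $S={}^2G_2(q)$, $q\ge27$. The Sylow $3$-subgroups are not cyclic and the elements of the other blocks are real, so $|O|\le2$. If the last three blocks all lie in $\pi$, then $0.55<\omega_0<0.63$. Otherwise $\omega_0<\frac5{12}+\frac1{26}<0.46$. As $u>100$, both contradict (\ref{window}).

\item[Case 5:] $S=L_2(q)$ and $|O|>2$. By Proposition \ref{almost}, some element of $Y$ is not real. So $q\equiv3\pmod4$ is a prime in $\pi$. Moreover, $|C_O(x)|$ takes one value on the block $q$ and the other value on the remaining blocks in $\pi$.

If the latter value is $2$, then the block $h_2$ does not occur, by (\ref{star2}). If it is $1$, then the block $h_1=(q-1)/2$ does not occur. Indeed, the Frobenius subgroup of order $qh_1$ would give its elements fixed points on $O$, by Proposition \ref{tools}(ii). In both cases $\omega\le\frac2q+\frac14$.

For $q\ge11$ we have $u\ge9$, which contradicts (\ref{window}). For $q=7$ we must have $h=21$ and $\omega=\frac27+\frac16$, so $\eps=-1$ and $\alpha=2$. Then $2\beta+1$ divides $19$, which is impossible for even $\beta$.

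\item[Case 6:] $S=L_2(q)$ and $|O|\le2$. Here $e\le2$ by (\ref{window}). A single block violates $2m<h(h-1)$. So if $q$ is even, then $h=q^2-1$ and $\omega_0=1-q/h>\frac23$. Hence $e=2$ and $\alpha=q$, against $\alpha(2\alpha-1)<h$. Now let $q\ge7$ be odd, and note that $u\ge7$ if $q\ge11$.
\begin{itemize}
\item[(i)] The blocks $q$ and $h_1$ both occur. Then $8h<m^2$ forces $e=2$ and $h=q(q-1)/2$. So $\omega=\frac14+\frac1q-\frac1{2q-2}<\frac13$, a contradiction.
\item[(ii)] The blocks are $q$ and $h_2$. Then $\omega\le\frac2q+\frac14-\frac1{q+1}<\frac37$, a contradiction.
\item[(iii)] The blocks are $h_1$ and $h_2$. Then $\omega_0=\frac34-\frac1{2h_1}-\frac1{4h_2}$, so $e=1$. For $q\ge13$ we get $\omega\ge\frac{25}{42}>\frac47$, a contradiction. For $q=11$ we have $h=15$, $m=44$ and $\omega=\frac{17}{30}$. So $(\eps,\alpha,\beta)=(1,2,6)$, and $13\nmid17$.
\end{itemize}
\end{itemize}
Hence no counterexample exists. \qed

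\section{Applications to strongly regular Cayley graphs}

Since $k^2=n+\lambda v$, a common prime divisor of $v$ and $n$ also divides $k$ and $\lambda$. Theorem \ref{Main} therefore gives the following.

\begin{corollary}\label{cor1}
If a finite group contains a nontrivial reversible $(v,k,\lambda)$-difference set, then $\gcd(v,k,\lambda)>1$. In particular, no finite group contains a reversible difference set with parameters
$$\Big(\frac{s^{d+1}-1}{s-1},\ \frac{s^{d}-1}{s-1},\ \frac{s^{d-1}-1}{s-1}\Big)\quad\mbox{or}\quad(4n-1,\,2n-1,\,n-1),$$
where $s,d,n\ge2$ are arbitrary integers.
\end{corollary}

The case $d=3$ with $s$ even contains the theorem of Feng \cite{Feng} and Ott \cite{Ott}. In terms of graphs, our result reads as follows.

\begin{corollary}
Let $\Gamma$ be a strongly regular graph with parameters $(v,k,\lambda,\mu)$, where $0<\mu<k$ and $\Gamma$ is not complete. Suppose that $\lambda=\mu$ and $\gcd(v,k-\mu)=1$, or that $\lambda=\mu-2$ and $\gcd(v,k+1-\mu)=1$. Then $\Gamma$ is not a Cayley graph.
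\end{corollary}

This covers every graph with the parameters of a symplectic graph. It also covers every triangle-free strongly regular graph with $\mu=2$ and even valency $k>2$, for example those with parameters $(56,10,0,2)$, $(352,26,0,2)$ or $(1276,50,0,2)$.

The other two conclusions of the abelian theorem do not extend. This is shown by a nonabelian form of Spence's construction \cite{Sp}, for which we claim no novelty (compare \cite{SDPS}). Let $G=W\rtimes K$, where $W$ is the additive group of $\mathbb F_{27}$ and $K$ is the multiplicative subgroup of order $13$. Let $U<W$ have order $9$. Then
$$(W\setminus U)\ \cup\bigcup_{1\ne x\in K}xUx$$
is closed under inversion. Because $K$ permutes the $13$ subgroups of order $9$ regularly, it is a $(351,126,45)$-difference set. Here $v$ is odd, and $13$ divides $v$ but not $n=81$.

\bigskip

{\bf Open problem:} The condition $\lambda=\mu$ cannot be dropped from Theorem \ref{Main}, since some Frobenius groups contain nontrivial PDSs in which $v$ is coprime to $\Delta=(\lambda-\mu)^2+4(k-\mu)$ \cite{NS}. Does any nonsolvable group contain such a PDS?

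\end{document}
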